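\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Des}{\operatorname{Des}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Gelfand Models via Young Symmetrizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{symmetric group, Iwahori-Hecke algebra, involutions,
Young symmetrizer, Gelfand model}

\begin{abstract}
We give a short proof of the theorem of Adin, Postnikov and Roichman
that signed conjugation of involutions, and its $q$-analogue, are
Gelfand models for the symmetric group and its Iwahori-Hecke algebra.
\end{abstract}


\maketitle

%------------------------------------------------------------------------------
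\section{Introduction}
%------------------------------------------------------------------------------

A {\it Gelfand model} is a direct sum of irreducible representations
in which every irreducible representation of the given group or algebra
appears exactly once.

The notion goes back to Bernstein, Gelfand and Gelfand~\cite{BGG}.
For the symmetric group, models based on involutions are due to
Klyachko~\cite{K}, to Inglis, Richardson and Saxl~\cite{IRS}, and to
Kodiyalam and Verma~\cite{KV}; for related constructions
see~\cite{AB, BCGS, MZ}. Adin, Postnikov and Roichman~\cite{APR}
described such a model by a rule for the Coxeter generators, and deformed
the rule to the Hecke algebra. The purpose of this note is to give a
simpler proof of their theorems.

%------------------------------------------------------------------------------
\subsection{Signed Conjugation.}
%------------------------------------------------------------------------------

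Write $s_i=(i,i+1)\in S_n$ and $S=\{s_1,\ldots,s_{n-1}\}$. The length
$\ell(\pi)$ of $\pi\in S_n$ is its number of inversions, and
$\Des(\pi):=\{s_i\,|\,\pi(i)>\pi(i+1)\}$. Put
$I_n:=\{w\in S_n\,|\,w^2=id\}$, and let $V_n$ be the $\QQ$-vector space
with basis $\{C_w\,|\,w\in I_n\}$. For $s\in S$ and $w\in I_n$ set
\begin{equation}\label{e.rho}
\rho(s)C_w:=
\begin{cases}
 -C_w, & \text{if } sws=w \text{ and } s\in\Des(w);\\
 C_{sws}, & \text{otherwise.}
\end{cases}
\end{equation}
We refer to the $2$-cycles of $w$ as its {\it arcs}. The equality
$s_iws_i=w$ holds in two situations: either $\{i,i+1\}$ is an arc, and
then $s_i\in\Des(w)$; or $w$ fixes both $i$ and $i+1$, and then
$s_i\notin\Des(w)$.

\begin{theorem}[\cite{APR, KV}]\label{t.rep}
The rule \eqref{e.rho} extends to a representation $\rho$ of $S_n$.
\end{theorem}

\begin{theorem}[\cite{APR, KV}]\label{t.model}
This representation is a Gelfand model for $S_n$, over $\QQ$ and over
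every extension field.
\end{theorem}

The proof exhibits one positive matrix entry for each Young symmetrizer.
Thus every irreducible representation occurs in $V_n$, and the dimension
leaves no room for repetitions.

%------------------------------------------------------------------------------
\subsection{Hecke Algebra Action.}
%------------------------------------------------------------------------------

Let $q$ be an indeterminate and let $F$ be any field containing $\QQ(q)$,
for example $\QQ(q^{1/2})$. The Hecke algebra $H_n(q)$ is the $F$-algebra
generated by $T_1,\ldots,T_{n-1}$ subject to
$$
T_i^2=(1-q)T_i+q,\qquad
T_iT_j=T_jT_i\ \ (|i-j|>1),\qquad
T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}.
$$

\begin{defn}[\cite{APR}]\label{d.length}
If $w\in I_n$ has $k$ arcs, its {\em involutive length} is
$$
\hat\ell(w):=\min\{\ell(v)\,|\,v\in S_n,\ w=vs_1s_3\cdots s_{2k-1}v^{-1}\}.
$$
The {\em involutive weak order} is the partial order on $I_n$ generated
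by the relations $w<_I sws$, where $s\in S$ and
$\hat\ell(sws)=\hat\ell(w)+1$.
\end{defn}

For $s=s_i$, define an operator on $F\otimes V_n$ by
\begin{equation}\label{e.rhoq}
\rho_q(T_i)C_w:=
\begin{cases}
 -qC_w, & \text{if } sws=w \text{ and } s\in\Des(w);\\
 C_w, & \text{if } sws=w \text{ and } s\notin\Des(w);\\
 (1-q)C_w+qC_{sws}, & \text{if } w<_I sws;\\
 C_{sws}, & \text{if } sws<_I w.
\end{cases}
\end{equation}
Lemma~\ref{l.order} below shows that exactly one of the four lines applies.

\begin{theorem}[\cite{APR}]\label{t.Hecke}
The operators \eqref{e.rhoq} have the following properties.
\begin{itemize}
\item[(1)] They define a representation $\rho_q$ of $H_n(q)$.
\item[(2)] This representation is a Gelfand model for $H_n(q)$.
\end{itemize}
\end{theorem}

For (1), we use the quadratic relation to reduce the braid relation to
basis vectors on which both of its sides simply reverse a word of three
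letters. Part (2) follows from Theorem~\ref{t.model}, because a
determinant and a discriminant are nonzero at $q=1$. Besides the basic
theory of semisimple algebras, we quote only Young's construction of the
irreducible representations of $S_n$ and the standard basis of $H_n(q)$.

%------------------------------------------------------------------------------
\section{The Symmetric Group}
%------------------------------------------------------------------------------

%------------------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{t.rep}}
%------------------------------------------------------------------------------

We use the realization of $V_n$ given in~\cite{KV}. Take commuting
variables $x_{ab}$ $(1\le a<b\le n)$ and put $x_{ba}:=-x_{ab}$. The group
$S_n$ acts on the polynomial ring by $\pi x_{ab}=x_{\pi(a)\pi(b)}$.
Identify $C_w$ with the monomial $\prod_{a<w(a)}x_{a,w(a)}$, and say that
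$\pi$ {\it reverses} a pair $a<b$ if $\pi(a)>\pi(b)$. Then
\begin{equation}\label{e.action}
\pi C_w=(-1)^m\,C_{\pi w\pi^{-1}},
\end{equation}
where $m$ is the number of arcs of $w$ reversed by $\pi$. The only pair
reversed by $s_i$ is $\{i,i+1\}$, so this action
extends~\eqref{e.rho}. \qed

%------------------------------------------------------------------------------
\subsection{Young Symmetrizers}
%------------------------------------------------------------------------------

Given a partition $\lambda$ of $n$, write $1,\ldots,n$ in its diagram row
by row, from the top down. Let $R$ and $K$ be the subgroups of $S_n$ which
preserve each row and each column, respectively, and let
$$
y_\lambda:=\sum_{r\in R,\ c\in K}\sgn(c)\,rc\ \in\ \QQ S_n .
$$
We recall Young's theorem; see~\cite[Theorem 4.3]{FH}.

\begin{theorem}\label{t.Young}
The left ideals $S^\lambda:=\QQ S_n\,y_\lambda$ $(\lambda\vdash n)$ are
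absolutely irreducible, and form a complete list of pairwise inequivalent
irreducible representations of $S_n$. Hence
\begin{equation}\label{e.Wedderburn}
\QQ S_n\cong\bigoplus_{\lambda\vdash n}\End_\QQ(S^\lambda).
\end{equation}
\end{theorem}

Let $w_\lambda$ be the involution whose arcs join each entry of rows
$2,4,6,\ldots$ to the entry directly above it. For example,
$\lambda=(3,2,2)$ gives
$$
\begin{matrix} 1&2&3\\ 4&5& \\ 6&7& \end{matrix}
\qquad\text{and}\qquad w_\lambda=(1,4)(2,5).
$$
The fixed points of $w_\lambda$ are the bottom entries of the columns of
odd length.

\begin{lemma}\label{l.positive}
For $w=w_\lambda$, the coefficient of $C_w$ in $y_\lambda C_w$ is positive.
\end{lemma}

\begin{proof}
A pair $(r,c)\in R\times K$ contributes to this coefficient exactly when
$$
cwc^{-1}=r^{-1}wr .
$$
The pair $(id,id)$ does so, and we show that every contribution is $+1$.

Each arc of the left hand side lies within a column. Each arc of the right
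hand side joins rows $2j-1$ and $2j$, for some $j$. An arc with both
properties is an arc of $w$. The two sides have as many arcs as $w$, so
both are equal to $w$. Thus $r$ and $c$ commute with $w$.

Since $r$ preserves the rows, it reverses no arc, and $rC_w=C_w$. Since a
column contains at most one fixed point of $w$, these points are fixed by
$c$. Suppose that $c$ reverses $m$ arcs, and multiply $c$ on the right by
the corresponding $m$ transpositions. The product permutes the upper ends
of the arcs and their lower ends in the same way, so it is even. Therefore
$\sgn(c)=(-1)^m$, and \eqref{e.action} gives $\sgn(c)\,rc\,C_w=C_w$.
\end{proof}

%------------------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{t.model}}
%------------------------------------------------------------------------------

By Lemma~\ref{l.positive}, the homomorphism
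\begin{equation}\label{e.embedding}
S^\lambda\to V_n,\qquad x\mapsto xC_{w_\lambda},
\end{equation}
is nonzero. By Theorem~\ref{t.Young}, $V_n$ therefore contains a copy of
$\bigoplus_\lambda S^\lambda$.

It remains to compare dimensions, by the count of Frobenius and Schur.
Extend scalars to $\RR$, and choose in each $S^\lambda$ an orthonormal basis
for an invariant inner product. Then \eqref{e.Wedderburn} carries the linear
map of $\RR S_n$ given by $\pi\mapsto\pi^{-1}$ to transposition of matrices.
The former map has trace $\#I_n$, and transposition of $d\times d$ matrices
has trace $d$. Hence $\dim V_n=\#I_n=\sum_\lambda\dim S^\lambda$, and
$V_n\cong\bigoplus_\lambda S^\lambda$. \qed

%------------------------------------------------------------------------------
\section{The Hecke Algebra}
%------------------------------------------------------------------------------

%------------------------------------------------------------------------------
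\subsection{A Comparison Rule.}
%------------------------------------------------------------------------------

For $w\in I_n$ put $w^*(a):=w(a)$ if $w(a)\ne a$, and $w^*(a):=\infty$ if
$w(a)=a$.

\begin{lemma}\label{l.order}
Let $s=s_i$ and $sws\ne w$. Then
$$
\hat\ell(sws)-\hat\ell(w)=
\begin{cases}
 1, & \text{if } w^*(i)<w^*(i+1);\\
 -1, & \text{otherwise.}
\end{cases}
$$
\end{lemma}

\begin{proof}
In one-line notation, the permutations $v$ of Definition~\ref{d.length} are
the lists which show first the arcs of $w$, each as two adjacent entries, and
then the fixed points. Give a pair of arcs the {\it weight} $e=0$, $1$ or $2$
according as the arcs are separated, crossing or nested. There are $e$
inversions between them if the arc with the smaller left end is listed first,
and $4-e\ge e$ otherwise. Give a pair formed by an arc and a fixed point $f$
the weight equal to the number of ends of the arc which exceed $f$. This is
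the number of inversions between them in every list. Hence $\ell(v)$ is at
least the total weight. Equality holds when each arc is written increasingly,
the arcs are sorted by their left ends, and the fixed points are sorted. So
$\hat\ell(w)$ is the total weight.

Since $sws\ne w$, the values $w^*(i)$ and $w^*(i+1)$ are distinct and lie
outside $\{i,i+1\}$. Conjugation by $s$ exchanges them, so we may assume that
$w^*(i)<w^*(i+1)$. The only weight which can change is that of the two cycles
through $i$ and $i+1$. If $i+1$ is a fixed point, it moves to the left past
one end of the arc through $i$. If $w(i)<i<i+1<w(i+1)$, two separated arcs
become crossing. Otherwise $w(i)<w(i+1)$ lie on the same side of $\{i,i+1\}$,
and two crossing arcs become nested. Each time the weight grows by $1$.
\end{proof}

%------------------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{t.Hecke}}
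%------------------------------------------------------------------------------

We first verify the three defining relations, and then compare $\rho_q$ with
its value at $q=1$.

\bigskip

\noindent{\bf Part 1: Proof of Theorem~\ref{t.Hecke}(1).}
Write $s=s_i$, $t=s_j$, $A=\rho_q(T_i)$ and $B=\rho_q(T_j)$.

\medskip

\noindent{\it The quadratic relation.}
If $sws=w$, then $A$ multiplies $C_w$ by $1$ or $-q$, the roots of
$X^2=(1-q)X+q$. The other involutions come in pairs $u<_I w=sus$. For such a
pair $AC_w=C_u$ and $AC_u=(1-q)C_u+qC_w$, so $A$ acts by the companion matrix
of the same equation. Thus $A^2=(1-q)A+q$.

\medskip

\noindent{\it The commutation relation.}
Let $|i-j|>1$. If $w$ maps $\{i,i+1\}$ onto $\{j,j+1\}$, then
$sws=stw=twt\ne w$. By \eqref{e.rhoq}, $A$ and $B$ restrict to the same
operator on the span of $C_w$ and $C_{sws}$, so $ABC_w=BAC_w$.

Otherwise, conjugation by $t$ preserves the relative order of $w^*(i)$ and
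$w^*(i+1)$. It also does not affect whether $i$ and $i+1$ are fixed or form an
arc. By Lemma~\ref{l.order}, the same line of \eqref{e.rhoq} defines $AC_w$ and
$AC_{twt}$; say $AC_u=\alpha C_u+\beta C_{sus}$ for $u\in\{w,twt\}$. Likewise
$BC_u=\gamma C_u+\delta C_{tut}$ for $u\in\{w,sws\}$. Then
$$
ABC_w=\alpha\gamma\,C_w+\beta\gamma\,C_{sws}+\alpha\delta\,C_{twt}
+\beta\delta\,C_{stwts}=BAC_w .
$$

\medskip

\noindent{\it The braid relation.}
Let $j=i+1$ and $\Delta:=ABA-BAB$. The quadratic relations give
$$
\Delta B=ABAB-(1-q)BAB-qBA=(1-q-A)\Delta ,
$$
and symmetrically $\Delta A=(1-q-B)\Delta$. Hence {\it $\ker\Delta$ is
invariant under $A$ and $B$.}

Attach to $w$ the word $z_1z_2z_3$ obtained from $w^*(i)\,w^*(i+1)\,w^*(i+2)$
by replacing with $i$ every letter that lies in $\{i,i+1,i+2\}$. Conjugation by
$s$ exchanges the first two letters of the word, and conjugation by $t$
exchanges the last two. Two letters are equal exactly when the corresponding
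points form an arc (both letters are $i$) or are both fixed (both are
$\infty$). Unequal letters compare as the values of $w^*$ do. Put
$\kappa(a,b):=-q$ if $a=b=i$, and $\kappa(a,b):=1$ otherwise. By \eqref{e.rhoq}
and Lemma~\ref{l.order},
\begin{equation}\label{e.words}
AC_w=\kappa(z_1,z_2)\,C_{sws}\ \text{ if } z_1\ge z_2,
\qquad
BC_w=\kappa(z_2,z_3)\,C_{twt}\ \text{ if } z_2\ge z_3 .
\end{equation}

We show that $\Delta C_w=0$ by downward induction on $\hat\ell(w)$. If
$z_1<z_2$, then $w<_I sws$, so $C_w=AC_{sws}\in\ker\Delta$. If $z_2<z_3$, then
in the same way $C_w=BC_{twt}\in\ker\Delta$. Finally, let $z_1\ge z_2\ge z_3$.
Each of $ABA$ and $BAB$ reverses the word by exchanging every pair of letters
once, so \eqref{e.words} applies at every step. As $sts=tst$,
$$
ABAC_w=\kappa(z_1,z_2)\,\kappa(z_1,z_3)\,\kappa(z_2,z_3)\,C_{stswsts}=BABC_w .
$$

\bigskip

\noindent{\bf Part 2: Proof of Theorem~\ref{t.Hecke}(2).}
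The algebra $H_n(q)$ has a basis $\{T_v\,|\,v\in S_n\}$, where
$T_v=T_{i_1}\cdots T_{i_l}$ for any reduced expression
$v=s_{i_1}\cdots s_{i_l}$; see~\cite[\S 4.4]{GP}. By \eqref{e.rho} and
\eqref{e.rhoq}, the matrix $\rho_q(T_v)$ has entries in $\QQ[q]$ and becomes
$\rho(v)$ at $q=1$. Theorem~\ref{t.model} and \eqref{e.Wedderburn} identify
$\QQ S_n$, acting on $V_n$, with a full algebra of block diagonal matrices.
Consequently:
\begin{itemize}
\item[(a)] the bilinear form $\Tr\rho(xy)$ on $\QQ S_n$ is nondegenerate;
\item[(b)] some element $\sum_v c_v v\in\QQ S_n$ has $\dim V_n$ distinct
eigenvalues on $V_n$.
\end{itemize}

By (a), the polynomial $\det\big(\Tr\rho_q(T_uT_v)\big)_{u,v\in S_n}$ is nonzero
at $q=1$. So the form $\Tr\rho_q(xy)$ on $H_n(q)$ is nondegenerate. If $x$ lies
in the radical of $H_n(q)$ or in the kernel of $\rho_q$, then $\rho_q(xy)$ is
nilpotent for all $y$, and therefore $x=0$. Thus $H_n(q)$ is semisimple and
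$\rho_q$ is faithful. It follows that $\rho_q$ is a direct sum of irreducible
representations, and that each of them occurs at least once.

By (b), the characteristic polynomial of $\rho_q(\sum_v c_vT_v)$ has a
discriminant in $\QQ[q]$ which is nonzero at $q=1$. So this characteristic
polynomial has no repeated factor, and no irreducible representation occurs
twice. \qed

%------------------------------------------------------------------------------
\section{Remarks}
%------------------------------------------------------------------------------

%------------------------------------------------------------------------------
\subsection{Conjugacy Classes}
%------------------------------------------------------------------------------

The image of \eqref{e.embedding} lies in the span of the conjugacy class of
$w_\lambda$, and $w_\lambda$ has one fixed point for each odd column of
$\lambda$. So the proof also yields the refinement due to Inglis, Richardson
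and Saxl~\cite{IRS}, in the form stated in the appendix of~\cite{APR}.

\begin{corollary}
The vectors $C_w$ for which $w$ has $f$ fixed points span the multiplicity free
sum of those $S^\lambda$ for which $\lambda$ has $f$ columns of odd length.
\end{corollary}

%------------------------------------------------------------------------------
\subsection{Earlier Proofs}
%------------------------------------------------------------------------------

In~\cite{APR}, Theorem~\ref{t.model} is proved by evaluating the character of
$\rho$ on every cycle type and matching it with a count of square roots. The
route through~\cite{IRS} first decomposes the representation on perfect
matchings and then applies Pieri's rule. The proof in~\cite{KV} does not need
Young's theorem. It classifies all pairs of involutions under simultaneous
conjugation, along with the signs on their stabilizers, in order to show that
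the commutant is commutative and to find its dimension; see also~\cite{AB}.
Lemma~\ref{l.positive}, which concerns one involution for each partition and
involves no cancellation, takes the place of these arguments.

Theorem~\ref{t.Hecke} is proved in~\cite{APR} by sorting the orbits of
$\langle s_i,s_{i+1}\rangle$ into six types, multiplying matrices of orders $3$
and $6$, and invoking Lusztig's form of Tits' deformation theorem. Marberg and
Zhang~\cite{MZ} obtain essentially the same module, along with analogues for
other classical types, from the theory of quasiparabolic sets of Rains and
Vazirani~\cite{RV}. None of these steps is needed above.

%------------------------------------------------------------------------------
\subsection{Sources of the Ideas}
%------------------------------------------------------------------------------

Applying a Young symmetrizer to a matching made of dominoes is a classical device
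for perfect matchings; compare~\cite[Ch.~VII \S 2]{Md}. Lemma~\ref{l.positive}
uses it for all shapes at once. The lemma is a multilinear counterpart of the
known description of the highest weight vectors of the $GL(E)$-module
$\operatorname{Sym}(E\oplus\Lambda^2E)$ as products of Pfaffians; see~\cite{Ho}.

For involutions without fixed points, the total weight in Lemma~\ref{l.order} is
the statistic of Deodhar and Srinivasan~\cite{DS}. The convention $w^*(a)=\infty$
is a variant of the one in~\cite{MZ}, where fixed points are matched with letters
larger than $n$. The rule \eqref{e.words} is modeled on Jimbo's action of the Hecke
algebra on words~\cite{J}. Specializing trace forms and characteristic polynomials,
as in Part 2, is a standard technique connected with Tits' theorem;
see~\cite[Ch.~7]{GP}.

\end{document}
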